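# The glass transition of the Sachdev–Ye spin liquid

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Random exchange tends to freeze spins, while quantum fluctuations tend to break them up into deconfined spinons. The fully connected $SU(M)$ Heisenberg magnet with fermionic spinons is one of the few systems in which this competition can be followed analytically. At $M=\infty$ it remains a critical spin liquid down to zero temperature, with a flat spin spectrum and a local susceptibility $\chi_{\rm loc}\simeq \ln(J/T)/(\sqrt\pi J)$ [1]. At finite $M$ the liquid is unstable to glassy order once $J\chi_{\rm loc}=\sqrt M$ [2,3].

Georges, Parcollet and Sachdev combined these two facts to argue that the glass temperature is exponentially small in $\sqrt M$ [3]. Christos, Haehl and Sachdev gave the estimate $T_g\sim Je^{-\sqrt{\pi M}}$. They also found a linear spectrum $\chi''_{\rm loc}\propto\omega$ in the glass below $\omega\sim Jq_{\rm EA}$, setting aside the $1/M$ corrections to the spin autocorrelation [4]. These results have become standard [5,6]. The review by Cugliandolo and Müller [5] adds the expectation $q_{\rm EA}\sim T_g/J$, counts the model among the insulating glasses with a universal linear spectrum, and lists the glass transition of deconfined spinons as an open problem.

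More recently, Hosseinabadi, Sachdev and Marino studied a different model, in which $N_f$ flavors of fermions form $SU(2)$ moments of fluctuating length [7]. From equations of $GW$ type they obtained an exponentially small $T_g$, with an unspecified constant in the exponent, and a spectrum $\chi''_{\rm loc}\propto\sqrt\omega$ in the glass. They suggested that the fluctuating length makes their model akin to a doped magnet.

The estimate of $T_g$ for the $SU(M)$ magnet overlooks a difficulty. As we will see, the relative correction to $\chi_{\rm loc}$ at order $1/M$ is proportional to $\ln^2(J/T)/M$. This is of order one at the transition, so that all orders in $1/M$ contribute to the exponent. Here we sum them and find

$$
\ln\frac{J}{T_g}=\frac{\pi}{4}\sqrt{\pi M}-\frac{\pi-2}{24}\,\ln M+O(1). \tag{1}
$$

The transition thus occurs at a temperature exponentially higher than the accepted one.

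We also obtain the susceptibility and the spectrum throughout the spin liquid regime. The spectrum is not flat: it rises towards low frequencies, up to a height $\sim M^{1/6}/J$. In the glass at $T=0$ we find

$$
q_{\rm EA}\propto M^{1/6}\,\frac{T_g}{J},\qquad 
\chi''_{\rm loc}(\omega)\simeq\frac{M^{1/4}}{J}\sqrt{\frac{\omega}{2\pi Jq_{\rm EA}}}\quad (0<\omega\ll T_g), \tag{2}
$$

where $M\to\infty$ is taken at fixed $\omega/T_g$. At large $M$ this insulator, whose spins have a fixed length, therefore displays the spectrum of a metallic glass.

These are asymptotic results, derived by diagrammatic power counting within the replica treatment. We do not claim mathematical rigor. As in Refs. [3,4], we locate $T_g$ by the instability of the paramagnet, and we do not examine first order transitions to distant saddle points. Equation (2) uses in addition the replica symmetric Ansatz, which turns out to be marginally stable to the required accuracy.

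Section 2 recalls the single-site problem. In Sec. 3 we classify the $1/M$ corrections and isolate those that accumulate over many time scales. They are summed in Sec. 4, where we also check the result against an explicit calculation at order $1/M$. Section 5 treats the transition and the glass phase, and offers a physical interpretation.

## 2. Replica treatment of the $SU(M)$ Heisenberg glass

We use the normalization of Ref. [4],

$$
\hat{\mathcal H}=\frac{1}{\sqrt{NM}}\sum_{i<j}J_{ij}\,\hat S_i^a\hat S_j^a,\qquad 
\hat S^a=\hat f^\dagger t^a\hat f,\qquad 
\sum_{\alpha=1}^M\hat f^\dagger_\alpha\hat f_\alpha=\frac M2 . \tag{3}
$$

The $SU(M)$ generators obey ${\rm tr}\,t^at^b=\delta^{ab}$, and the $J_{ij}$ are independent Gaussians with zero mean and variance $J^2$. We set $\hbar=k_B=1$ and take $N\to\infty$ first.

The replica saddle point of the paramagnet is a single spin in a Gaussian bath $\phi^a(\tau)$ [1,2], with action

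$$
\mathcal S=\mathcal S_B-\Big(\frac{J}{\sqrt M}\Big)^{1/2}\int_0^\beta d\tau\,\phi^aS^a,\qquad 
\langle\phi^a(\tau)\phi^b(0)\rangle_0=\delta^{ab}d(\tau). \tag{4}
$$

Here $\mathcal S_B$ contains the Berry phase and the constraint. We define the reduced autocorrelation $x$ by

$$
\delta^{ab}x(\tau)=\frac{J}{\sqrt M}\,\langle{\rm T}\,S^a(\tau)S^b(0)\rangle .
$$

A tilde denotes the Matsubara transform, $\int_0^\beta d\tau\cos(\omega\tau)(\cdot)$ for bosonic functions and $\int_0^\beta d\tau\sin(\omega\tau)(\cdot)$ for fermionic ones. At $T=0$ the integral becomes $2\int_0^\infty$. Self-consistency and the glass instability then read, for any $M$ [3],

$$
d=x,\qquad x_0\equiv\tilde x(0)=\frac{J\chi_{\rm loc}}{\sqrt M}=1 . \tag{5}
$$

We will mostly work on a logarithmic scale, $\ell=\ln(J/\omega)$. A bosonic function without argument stands for its transform at frequency $\omega$, and a prime stands for $d/d\ell$. A tail $c/|\tau|$, for instance, has slope $2c$.

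## 3. Classification of the $1/M$ corrections

We first regard the bath as given, and impose $d=x$ only in Sec. 4.3.

The bath is a matrix field and the spinons are vectors. Relative to the leading diagrams, a closed spinon loop thus costs a factor $1/M$ and a crossing of bath lines a factor $1/M^2$. At a fixed order in $1/M$, infinite families of diagrams arise from two structures: rainbows, which dress a spinon line, and ladders, which dress a singlet pair of spinon lines. We sum both before counting powers.

### 3.1 Rainbows

Let $W$ be the propagator on the bath lines and $g$ a renormalization of the vertex $\phi^aS^a$. At $M=\infty$ one has $W=d$ and $g=1$. We absorb the factor $g(J/\sqrt M)^{1/2}$ into the spinon propagator $G$. For $\omega\ll J$ the rainbow equations and the spinon bubble $\Pi$ are [1,8]

$$
\tilde G(\omega)\tilde\Sigma(\omega)=1,\qquad \Sigma(\tau)=M\,W(\tau)G(\tau),\qquad \Pi(\tau)=G(\tau)^2 . \tag{6}
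$$

Note that $g$ has disappeared.

At $T=0$ the sine and cosine transforms of $\tau^{-\alpha}$ are $A(\alpha)\omega^{\alpha-1}$ and $B(\alpha)\omega^{\alpha-1}$, with

$$
A(\alpha)=2\Gamma(1-\alpha)\cos\frac{\pi\alpha}2,\qquad B(\alpha)=2\Gamma(1-\alpha)\sin\frac{\pi\alpha}2 .
$$

For $W=w\,\tau^{-1-s}$, Eq. (6) is solved by $G=b\,\tau^{-(1-s)/2}$ with

$$
Mwb^2=\frac1{A(\frac{1-s}2)A(\frac{3+s}2)}=\frac{1+s}{4\pi}\tan\frac{\pi(1-s)}4 .
$$

The slopes are $W'=2w\,\Gamma(1-s)\cos(\pi s/2)\,\omega^{s}$ and $\Pi'=2b^2\,\Gamma(1+s)\cos(\pi s/2)\,\omega^{-s}$. Their product is

$$
\Pi'W'=\kappa\,(1+s)\tan\frac{\pi(1-s)}4\;\frac{\pi s}{2}\cot\frac{\pi s}2
=\kappa\Big[1-\frac{\pi-2}{2}\,s+O(s^2)\Big],\qquad \kappa\equiv\frac1{\pi M}. \tag{7}
$$

Setting $W=\Pi=x$ and $s=0$ gives $x'=\sqrt\kappa$, which is the Sachdev–Ye solution. Extrapolating it to $x=1$ gives the earlier estimate $\ln(J/T_g)=\sqrt{\pi M}$.

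### 3.2 Singlet ladders

Take $s=0$ and perturb $\Sigma$ by a relative amount $\propto|\tau|^{1-h}$, or $\propto{\rm sgn}(\tau)|\tau|^{1-h}$. The Dyson equation gives $\delta G/G=k(h)\,\delta\Sigma/\Sigma$. Since $A(3/2)=2A(1/2)$, the eigenvalues in the two cases are

$$
k_A=-\frac{A(h+\frac12)}{2A(h-\frac12)}=-\frac{\tan\frac{\pi(2h-1)}4}{2h-1},\qquad 
k_S=-\frac{B(h+\frac12)}{2B(h-\frac12)}=\frac{\cot\frac{\pi(2h-1)}4}{2h-1}. \tag{8}
$$

These are the familiar SYK eigenvalues [9], except that $k_A$ is three times smaller because the bath does not respond. The ladder sums to $1/(1-k)$, and the roots of $k(h)=1$ are the scaling dimensions of a singlet pair of spinons.

Both eigenvalues are negative on the line $h=\frac12+i\nu$, so there is no instability. For $h>\frac12$, the first root of $k_A=1$ lies between $\frac32$ and $2$. The first root of $k_S=1$ is $h=1$, and the next exceeds $\frac52$. The mode $h=1$ is the spinon number together with its conjugate phase. The former is fixed by the constraint, and the latter is a gauge mode that drops out of spin correlators.

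Three consequences will be needed.

- **Singlet pairs have dimension at least one.** Naive counting would have given $\frac12$.
- **There is no soft reparametrization mode,** because $k_A(2)=\frac13$. In the SYK model this mode invalidates the saddle point at temperatures below $J$ divided by the number of fermions [10]. Here the bath is fixed by the limit $N\to\infty$ and does not fluctuate, so nothing singular happens at $T\sim J/M$.
- **Equation (7) is local in $\ell$.** The response of $G$ to a modulation of $W$ is $k_A/(1-k_A)$, which is analytic for $|{\rm Re}\,h-1|\le\frac12$. Distant scales therefore have an exponentially small influence. Equation (7) thus holds for any slowly varying $W'$, with $s=-W''/W'$ and errors $O(s^2,s')$.

### 3.3 Marginal vs irrelevant vertices

Suppose that we want the response at frequency $\omega$. We introduce a short time $\tau_1=e^{-L}/\omega$, with $L=2\ln M$, and split the bath as $d=d_<+d_>$, where $d_<$ is confined to $|\tau|\lesssim\tau_1$. (For $\ell<L$ there are no large logarithms and no splitting is needed.)

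On the scale $1/\omega$, any subdiagram whose times all lie within $\tau_1$ acts as a local vertex. If it has $n_\phi$ bath legs, $n_f$ spinon legs and $n$ time derivatives, its dimension is

$$
\Delta=\frac{n_\phi}{2}+\frac{n_f}{4}+n ,
$$

except that a singlet pair of spinon legs counts as $h\geq1$. Its effect is proportional to $(\omega\tau_1)^{\Delta-1}$.

Besides a constant, there are only four $SU(M)$ invariant vertices whose naive dimension does not exceed one.

1. The bilinear $f^\dagger f$ is fixed by the constraint. It is also odd under the particle–hole symmetry, so it is not generated.
2. The quartic term $S^aS^a$ looks marginal. However, Fermi statistics gives $:\!f^\dagger_\alpha f_\beta f^\dagger_\beta f_\alpha\!:\;=-:\!(f^\dagger f)^2\!:$. It is thus a product of two singlet pairs, and has $\Delta\ge2$. This is the long-time counterpart of the fact that $\hat S^a\hat S^a$ is a Casimir operator.
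3. The vertex $\phi^aS^a$ is marginal. It produces the factor $g$, which drops out of Eq. (6).
4. The vertex $\phi^a\phi^a$ is marginal as well. We call its coefficient $u/2$.

All other vertices have $\Delta\ge\frac32$, and are suppressed by $e^{-L/2}=1/M$ or more. Their coefficients are dominated by times near $\tau_1$ and do not accumulate logarithms.

It follows that, to all orders in $1/M$, the large logarithms are contained in the two numbers $g$ and $u$. The coupling $u$ is of order one near the transition, but it is a two-leg insertion on the bath lines and can be summed exactly into $W$. The remaining diagrams contain no logarithm larger than $L$, so their $1/M$ expansion is controlled.

## 4. Flow of the local susceptibility

### 4.1 A spin in an arbitrary bath

The susceptibility $x$ is the response to a shift of $\phi$, and hence the $T$-matrix for the slow part of the bath. Let $P$ be the sum of the diagrams for $x$ that cannot be split by cutting one line $d_>$. Then, exactly,

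$$
x=\frac{P}{1-d_>P},\qquad W=\frac{d_>}{1-d_>P}. \tag{9}
$$

According to Sec. 3.3,

$$
P=u+\Pi, \tag{10}
$$

where $\Pi$ is the bubble of Eq. (6), computed with this $W$. The corrections are of relative order $1/M$ times powers of $L$. We denote them by $\epsilon_M$.

We now differentiate Eq. (9) with respect to $\ell$ at fixed $\tau_1$. Since $\omega\tau_1\ll1$, the transform of $d_<$ is a constant and $d_>'=d'$. With $Z=(1-d_>P)^{-1}=1+d_>x$ one finds

$$
x'-x^2d'=Z^2P',\qquad W'=Z^2\,(d'+d_>^2P') .
$$

Multiplying the first relation by $d'$ and using the second gives

$$
d'\,(x'-x^2d')=P'W'-(Zd_>P')^2 . \tag{11}
$$

The left-hand side makes no reference to $\tau_1$, $u$ or $g$.

To evaluate the right-hand side, let $v=xd'$ and assume $vL\ll1$. This will hold with a large margin, since we will find $v\lesssim M^{-1/3}$. We have $|d_>|\lesssim Ld'$, so that $Z\simeq1$, and the last term of Eq. (11) is smaller than the first by a factor $O(L^2/M)$. The first term is given by Eq. (7). The exponent $-W''/W'$ that enters there differs from $-d''/d'$ by $2Z'/Z=O(v)$, up to terms of order $\epsilon_M$ or smaller than $v$. We arrive at

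$$
d'\,(x'-x^2d')=\frac1{\pi M}\Big[1-\frac{\pi-2}2\,s+O(v,\,s^2,\,s',\,\epsilon_M)\Big],\qquad s=-\frac{d''}{d'} . \tag{12}
$$

This is our central equation.

For a pure power law, $d'\propto e^{-s\ell}$ with $s\ll1$, it reduces to

$$
v'=\frac1{\pi M}-sv+v^2 . \tag{13}
$$

The two fixed points merge at $s_*=2/\sqrt{\pi M}$ and are absent for $|s|<s_*$. A quadratic flow of this kind is typical of large-$N$ theories with a marginal squared operator [11]. The annihilation of the critical fixed point is known for $SU(2)$ impurities, from numerics and from the limit of large spin [12].

Equation (13) clarifies the argument of Ref. [3] that the flat spectrum persists to all orders in $1/M$. That argument determines the exponent at a fixed point, supposing that one exists. The Sachdev–Ye bath has $s=0$, and there is then no fixed point near the large-$M$ solution.

### 4.2 A check at order $1/M$

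For constant $d'$, Eq. (12) gives $x=(\sqrt\kappa/d')\tan(\sqrt\kappa\,\ell)$. In the time domain, with $\ell=\ln(J\tau)$, this predicts

$$
x(\tau)=\Pi_0(\tau)\,[1+\kappa\ell^2+\dots], \tag{14}
$$

where $\Pi_0$ is the bubble at $M=\infty$, with $\Pi_0'd'=\kappa$.

The prediction is most easily tested on the $O(M)$ version of the model, whose spins are the Majorana bilinears $i\psi_\alpha\psi_\beta$. Equation (6) is unchanged and the quartic vertex vanishes identically, so Eq. (12) applies with the same constant. A squared logarithm requires a spinon loop with only two vertices. At order $1/M$ this singles out two contributions.

**The spin correlator.** One bath line joining the two spinons gives

$$
\delta x(\tau)=\frac12\int dt\,dt'\;d(t-t')\,\big[G(\tau-t)G(t')-G(\tau-t')G(t)\big]^2 . \tag{15}
$$

When one time is close to $0$ and the other is close to $\tau$, the integral yields $d(\tau)(\Pi_0'\ell)^2=\kappa\ell^2\,\Pi_0(\tau)$.

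When both times are close to $0$, the bracket becomes $G(\tau)[G(t')-G(t)]$. The regions $|t|\ll|t'|$ and $|t'|\ll|t|$ together yield

$$
\Pi_0(\tau)\int_0^\ell d\ell_1\,d'\,\Pi_0'\,\ell_1=\tfrac12\kappa\ell^2\,\Pi_0(\tau).
$$

The neighborhood of $\tau$ gives the same. There is no logarithm from $t\to t'$, where the bracket vanishes. The total is $\delta x=2\kappa\ell^2\,\Pi_0$.

**The self-energy.** The bubble insertion and the crossed diagram add up to

$$
\delta\Sigma(\tau)=M\int dt\,dt'\;d(\tau-t)\,d(t')\,G(t-t')\big[G(t-t')G(\tau)-G(\tau-t')G(t)\big]. \tag{16}
$$

The bracket vanishes at $t=\tau$ and at $t'=0$, as it must, since an instantaneous bath has no effect. Squared logarithms then come only from $|t-t'|\ll|t'|\ll\tau$ and from the mirror region near $\tau$. Each contributes $\frac12\kappa\ell^2\,\Sigma(\tau)$.

This amounts to multiplying $W$ by $1+\kappa\ell^2$. By Eq. (7), the bubble changes by $-\kappa\ell^2\,\Pi_0$.

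The two contributions sum to $+\kappa\ell^2\,\Pi_0$, in agreement with Eq. (14).

The cancellations at coinciding times are essential. Keeping only chains of bubbles, as a $GW$ resummation would, one finds $3\kappa\ell^2-3\kappa\ell^2=0$ instead. For $SU(M)$ the exchange terms are absent from the individual diagrams, and the ladder performs the cancellation. Indeed, the logarithm at $t\to t'$ is the pole $k_S(\frac12+i\nu)\simeq-1/(\pi\nu^2)$, which is removed in the sum $k_S/(1-k_S)$.

### 4.3 The self-consistent paramagnet

We now set $d=x$ in Eq. (12):

$$
(1-x^2)\,x'^2=\frac1{\pi M}\Big[1+\frac{\pi-2}{2}\,\frac{x''}{x'}+\dots\Big]. \tag{17}
$$

At $\ell=O(1)$ the solution must match that of Sachdev and Ye, with $x=O(M^{-1/2})$. To leading order $x'=[\pi M(1-x^2)]^{-1/2}$. The first correction is a total derivative, since

$$
\int d\ell\,\frac{x''}{x'}=-\frac12\ln(1-x^2).
$$

Taking the square root of Eq. (17) and integrating, we obtain

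$$
\ln\frac J\omega=\frac{\sqrt{\pi M}}2\Big[\arcsin x+x\sqrt{1-x^2}\Big]+\frac{\pi-2}8\ln(1-x^2)+O(1). \tag{18}
$$

Let us verify that the omitted terms of Eq. (12) only affect the constant.

- The terms $O(v)$ integrate to $O\big(\int x\,dx\big)=O(1)$.
- The terms $\epsilon_M$, integrated over a range $O(\sqrt M)$ of $\ell$, vanish as $M\to\infty$.
- The leading solution reaches $x=1$ at $\ell_c=\frac\pi4\sqrt{\pi M}$, and near that point $s\simeq-1/[3(\ell_c-\ell)]$. The integrals of $s^2$ and $|s'|$ thus stay bounded as long as $\ell_c-\ell\gtrsim1$.

The last condition means $1-x\gtrsim M^{-1/3}$. In this whole range $v\lesssim M^{-1/3}$, as was assumed above.

A finite temperature stops the flow at $\omega\sim T$. Equation (18) with $\omega$ replaced by $T$ therefore gives $x_0=J\chi_{\rm loc}(T)/\sqrt M$ in the spin liquid regime. Its expansion begins as

$$
\chi_{\rm loc}=\frac{\ln(J/T)}{\sqrt\pi J}\Big[1+\frac{\ln^2(J/T)}{6\pi M}+\dots\Big].
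$$

Continuation to real frequencies shifts $\ell$ by $i\pi/2$, so that ${\rm Im}\,x=\frac\pi2x'$. For $\max(T,T_g)\ll\omega\ll J$ the spectral function is thus

$$
\chi''_{\rm loc}(\omega)=\frac{\sqrt\pi}{2J}\,\frac{1}{\sqrt{1-x(\omega)^2}} . \tag{19}
$$

It coincides with the Sachdev–Ye plateau only for $\ln(J/\omega)\ll\sqrt M$. Closer to the transition it grows as $M^{1/6}[\ln(\omega/T_g)]^{-1/3}/J$.

## 5. The glass transition and the low frequency spectrum

### 5.1 The critical regime

For $1-x\sim M^{-1/3}$ the gradient expansion fails. Equations (6), (9) and (10) remain valid, however, since they only require $d_>$ to be small.

Self-consistency gives $d_>=x-x_1$, where the constant $x_1$ is the weight of $d_<$. Equation (9) becomes

$$
\frac1P=2-x_1+\frac{(1-x)^2}{x}.
$$

Both $x$ and $x_1$ are now close to one. Hence $W\simeq d_>$, and $P={\rm const}-(1-x)^2$ with a vanishing relative error in its frequency dependence. This is the usual square-root structure of mean field quantum glasses [13]. Its argument here is the bubble of the strongly coupled spinons.

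We rescale

$$
\tilde x(\omega)=1-M^{-1/3}y(\omega),\qquad x(\tau)=M^{-1/3}Y(\tau),\qquad G=M^{-1/3}\mathcal G .
$$

To cover the glass phase too, we add to the bath a quenched static field of variance $Jq_{\rm EA}/\sqrt M\equiv M^{-1/3}\omega_*$. In that case $x$ denotes the connected correlator. At leading order the static field is one more kind of rainbow line, and the averaged bubble is the square of the averaged propagator. We obtain

$$
\begin{aligned}
y(\omega_n)-y(0)&=\int_0^\beta d\tau\,(1-\cos\omega_n\tau)\,Y(\tau),\\
y(\omega_n)^2-y(0)^2&=\int_0^\beta d\tau\,(1-\cos\omega_n\tau)\,\mathcal G(\tau)^2,\\
\frac1{\tilde{\mathcal G}(\nu_n)}&=\int_0^\beta d\tau\,\sin(\nu_n\tau)\,[Y(\tau)+\omega_*]\,\mathcal G(\tau),
\end{aligned}\tag{20}
$$

where $\omega_n$ and $\nu_n$ are bosonic and fermionic Matsubara frequencies.

These equations contain neither $M$ nor $J$. They are also invariant under a change of the unit of time, with $\mathcal G^2$, $Y$ and $\omega_*$ transforming as frequencies. A scale enters only through the matching to Eq. (18) at $y\gg1$. Expanding that equation near $x=1$ gives

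$$
\ln\frac\omega\Lambda=\frac{2\sqrt{2\pi}}3\,y^{3/2}-\frac{\pi-2}8\ln y+o(1),\qquad 
\Lambda\propto J\,M^{(\pi-2)/24}\,e^{-\frac\pi4\sqrt{\pi M}}, \tag{21}
$$

with a constant of proportionality that is independent of $M$.

For $T\gg\Lambda$ the paramagnet is stable, $y(0)>0$. It cannot remain so down to $T=0$. To see this, suppose that Eq. (20) had a solution at $T=0$ with $\omega_*=0$ and finite $y(0)$.

The first two lines then imply that $Y$ and $\mathcal G^2$ are integrable at long times. Both functions are positive and decreasing, by their spectral representations. Hence $Y=o(1/\tau)$ and $\mathcal G=o(\tau^{-1/2})$. The sine transform of a positive decreasing function $F$ obeys

$$
0\le\tilde F(\nu)\le2\nu\int_0^{\pi/\nu}d\tau\,\tau F(\tau).
$$

As $\nu\to0$, the transform of $\mathcal G$ is therefore $o(\nu^{-1/2})$ and that of $Y\mathcal G$ is $o(\nu^{1/2})$. Their product vanishes, which contradicts the third line of Eq. (20).

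The stable paramagnetic branch thus ends at a finite value of $T/\Lambda$. This value is a pure number, because the problem has no parameter left. We conclude that $T_g\propto\Lambda$, which is Eq. (1). The conclusion would be the same if the branch ended at a turning point before reaching $y(0)=0$.

### 5.2 The glass phase

In the replica symmetric solution, the frozen moment $m^a(h)$ induced by the static field $h^a$ must have the same variance as $h^a$, both being measured in the units of Eq. (4).

The response matrix $\partial m^a/\partial h^b$ has mean $x_0\delta^{ab}$. It depends on $h$ only through the bubble, because $u$ is generated at times too short to feel the field. Its fluctuations are therefore of order $M^{-2/3}$, up to logarithms. The equality of variances then gives

$$
1-x_0^2=O(M^{-4/3}),
$$

again up to logarithms, so that $y(0)=0$ as $M\to\infty$.

The replicon eigenvalue is one minus the mean square response, and is equally small. The solution is thus marginal on the scale $M^{-1/3}$ resolved by Eq. (20). We therefore neglect the continuous replica symmetry breaking found in Ref. [4].

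At $T=0$, Eq. (20) with $y(0)=0$ has $\Lambda$ as its only scale. Hence $\omega_*\propto\Lambda\propto T_g$. Since $\omega_*=M^{-1/6}Jq_{\rm EA}$, this is the first relation in Eq. (2).

For $\nu\ll\omega_*$ the static field dominates the self-energy, and the third line of Eq. (20) gives $\omega_*\tilde{\mathcal G}(0^+)^2=1$. The spinons form a Fermi sea, with

$$
\mathcal G(\tau)\simeq\frac{1}{\pi\sqrt{\omega_*}\,\tau}.
$$

The second line then yields

$$
y(\omega)^2\simeq2\int_0^\infty d\tau\,\frac{1-\cos\omega\tau}{\pi^2\omega_*\tau^2}=\frac{|\omega|}{\pi\omega_*}. \tag{22}
$$

It follows that $Y\sim\tau^{-3/2}$, which is indeed negligible compared with $\omega_*$. Continuing $|\omega|\to-i\omega$, we find

$$
\chi''_{\rm loc}(\omega)\simeq\frac{M^{1/6}}J\sqrt{\frac{\omega}{2\pi\omega_*}}, \tag{23}
$$

which is the second relation in Eq. (2).

The bubble alone would give $\chi''_{\rm loc}=\omega/(\pi J^2q_{\rm EA})$. This is precisely the linear law of Ref. [4], including its prefactor. That law thus describes the irreducible part of the response, whereas the full response involves its square root. The mechanism is the one known from metallic glasses [14] and found in Ref. [7]. Our derivation shows that it requires neither mobile charges nor a fluctuating spin length.

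### 5.3 Physical interpretation

Equation (12) can be read as a statement about scattering. A quantum of the bath is reflected by the spin with the elastic amplitude $1+2i\,x\,{\rm Im}\,d$, where $x$ and $d$ are retarded functions. The probability of an inelastic event is therefore

$$
4\,{\rm Im}\,d\;\big({\rm Im}\,x-|x|^2\,{\rm Im}\,d\big)\simeq\pi^2d'\,(x'-x^2d')\simeq\frac\pi M . \tag{24}
$$

It does not depend on the strength of the bath, because the spinons adjust their own damping to whatever coupling they experience.

In the magnet, the bath consists of the other spins. A fraction $x^2$ of the local spectral weight is then the elastic echo of that bath, and only the fraction $1-x^2$ is due to spinons. The earlier estimate ignores the echo. As the instability approaches, the spinon fraction shrinks, and Eq. (24) can be maintained only if the total spectral weight grows. The susceptibility thus reaches its threshold sooner, by the factor $\int_0^1dx\sqrt{1-x^2}=\pi/4$ on the logarithmic scale.

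In the glass, the frozen field is an $M\times M$ random matrix whose levels are half filled by spinons. Their particle–hole excitations damp the marginal collective modes, just as conduction electrons would. We expect this picture to break down at the level spacing $\omega_*/M$, below which the linear law of insulating glasses may be recovered. The window of Eq. (23) would then close at small $M$. This is compatible with the trend towards a linear spectrum seen numerically for $SU(2)$ [15].

## 6. Conclusion and outlook

The $1/M$ expansion around the Sachdev–Ye spin liquid breaks down at the same scale at which the glass appears. Its large logarithms can nevertheless be summed, because only one marginal vertex affects the spin response. The resulting flow gives the susceptibility and the spectrum of the spin liquid in closed form, and fixes $T_g$ up to a numerical factor. The transition and the glass phase are described by the parameter-free equations (20).

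We leave three questions open. First, we have analyzed Eq. (20) only through its scaling and its asymptotics. A full solution would give the universal ratio $M^{-1/6}Jq_{\rm EA}/T_g$, and would test whether the transition is continuous, as found in Ref. [4]. Second, frequencies of order $\omega_*/M$ lie beyond our expansion. There the discreteness of the spinon levels must be taken into account, and possibly replica symmetry breaking too. Finally, the vertex $\phi^a\phi^a$ is marginal whenever the spin correlations decay as $1/\tau$. Estimates of the glass temperature of doped random magnets that rest on a logarithmic $\chi_{\rm loc}$ should therefore be reconsidered along the same lines.
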